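\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathscr T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\di}{\,\mathrm d}
\newcommand{\diam}{\operatorname{diam}}

\title[Noise-induced flocking in the KMT model]{Noise-induced flocking in the kinetic Motsch--Tadmor model: the critical exponent is two}
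\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B40, 60H10, 92D50}
\keywords{kinetic Motsch--Tadmor model, noise-induced flocking, short-range communication, critical exponent, noncompact support}

\begin{document}

\begin{abstract}
The kinetic Motsch--Tadmor (KMT) model with communication weight $(1+r^2)^{-\beta/2}$ flocks for all initial data exactly when $\beta\le1$. We show that independent Brownian displacements of the agents, however weak or strong, move this threshold from $1$ to $2$ in every dimension $d\ge2$. If $\beta<2$, or $\beta=2$ and $d\ge3$, then every solution with enough finite moments aligns exponentially fast. No smallness or support condition is needed, and the asymptotic rate depends neither on the data nor on the noise intensity. If $2<\beta<d+1$, we construct solutions that remain split into two flocks for all time. The noise does not act on the velocities. It dilutes each cluster, and the normalization turns this dilution into a stronger coupling between clusters. The proof rests on a family of Lyapunov functionals for the non-symmetric dynamics, and on a commutator inequality that bounds the compression of the flock by the dissipation due to alignment and diffusion.
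\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A group of self-propelled agents is said to flock when mutual communication brings it to a common velocity. In the models of Cucker--Smale \cite{CS} and Motsch--Tadmor (MT) \cite{MT1,MT2}, flocking is guaranteed for \emph{every} initial configuration by a fat-tail condition: the communication weight must not be integrable at infinity. This condition underlies the particle and kinetic theories \cite{HL,Tan}, and also their recent extensions to noncompact data \cite{HWX,Ma} and to rough weights \cite{Sh3}. Ha and Wang \cite{HW} proved fat-tail flocking for the KMT model with noncompact support, and proposed the study of non-symmetric alignment under stochastic or environmental forcing. We take up this problem for a forcing that displaces the agents, and find that the fat-tail condition is then no longer the right one.

Suppose that the $i$-th agent moves with velocity $v_i$ through a fluctuating medium, which adds a Brownian displacement to its position. The MT system becomes
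\begin{equation}\label{A-1}
\di x_i=v_i\di t+\sqrt{2\nu}\di B^i_t,\qquad
\dot v_i=\kappa\,\frac{\sum_{j}\phi(x_i-x_j)(v_j-v_i)}{\sum_{j}\phi(x_i-x_j)},\qquad 1\le i\le N.
\end{equation}
Here $\kappa,\nu>0$, the $B^i$ are independent Brownian motions in $\R^d$, and $\phi$ is the Cucker--Smale weight
\[
\phi(x):=\langle x\rangle^{-\beta},\qquad \langle x\rangle:=(1+|x|^2)^{1/2},\qquad \beta>0.
\]
The associated kinetic equation, for a probability measure $\mu_t$ on $\R^d\times\R^d$, is
\begin{equation}\label{A-2}
\partial_t\mu_t+v\cdot\nabla_x\mu_t+\kappa\nabla_v\cdot\big((u-v)\mu_t\big)=\nu\Delta_x\mu_t,\qquad
u(t,x):=\frac{\int\phi(x-x')v'\di\mu_t(x',v')}{\int\phi(x-x')\di\mu_t(x',v')}.
\end{equation}
For $\nu=0$ this is the KMT model of \cite{HW}. For $\nu>0$ the flock spreads over all of $\R^d$, the weight between two typical agents tends to zero, and there is neither a conserved momentum nor a decreasing kinetic energy. We address two questions.
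\begin{itemize}
\item (Q1): Does flocking survive the noise, for arbitrary initial data?
\item (Q2): If it does, what is the critical value of $\beta$?
\end{itemize}

Since positions must spread like $\sqrt t$, cohesion has to be measured modulo the Brownian motion. Let $(X_t,V_t)$ be the trajectory of a typical agent, driven by a Brownian motion $B$, and write $Y^\circ:=Y-\E Y$.

\begin{definition}\label{D1.1}
A solution to \eqref{A-2} \emph{flocks} if
\[
\lim_{t\to\infty}\E|V_t^\circ|^2=0\qquad\text{and}\qquad\sup_{t\ge0}\E\big|X_t^\circ-\sqrt{2\nu}B_t\big|^2<\infty .
\]
\end{definition}
For $\nu=0$ this is the weak moment flocking of order two of \cite{HW}.

Our answer is that the noise helps, and that the critical exponent is $\beta=2$ in every dimension $d\ge2$. Theorem \ref{T3.1} gives unconditional exponential flocking for $\beta<2$, and for $\beta=2$ when $d\ge3$. Theorem \ref{T3.2} gives solutions that never flock for $2<\beta<d+1$.

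The exponent can be guessed from two groups that move apart at constant speed. Their mutual weight is about $t^{-\beta}$. Without noise each group stays compact and has self-weight of order one. The normalized influence of the other group is then $t^{-\beta}$, which is integrable for $\beta>1$. With noise each group spreads to radius $\sqrt t$, and for $\beta<d$ its self-weight drops to $t^{-\beta/2}$. The normalized influence rises to $t^{-\beta/2}$, which is integrable only for $\beta>2$.

The difficulty is that general data do not consist of finitely many groups. Velocity differences can compress the density and so undo the dilution, and because of the normalization a dense cluster of tiny mass can ignore the rest of the flock for a long time. Diameter estimates, including the effective-region estimate of \cite{HW}, use only the size of the whole flock and stop at $\beta=1$. For bounded velocities we use instead the functionals
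\begin{equation}\label{A-3}
\Phi(t)=\iint\phi(x-x')\big(G(v)G(v')+\delta G(v)^2\big)\di\mu_t\di\mu_t,\qquad G(v)=e^{\frac\lambda2|v|^2+\theta\cdot v}.
\end{equation}
We show that for suitable $\delta,\lambda>0$ they decrease \emph{for every} $\theta\in\R^d$ (Proposition \ref{P5.1}). The key is a commutator inequality (Lemma \ref{L5.2}), which bounds the growth of $\Phi$ under compression by the geometric mean of the two dissipations. A large $\theta$ concentrates $\Phi$ on the fastest agents in one direction. If these agents are densely packed, diffusion reduces $\Phi$. If they are dilute, they feel the bulk of the flock, and alignment reduces $\Phi$. Balancing the two mechanisms produces the exponent $2$.

Most earlier work on noisy alignment puts the noise in the velocity equation. Cucker and Mordecki \cite{CM} proved near-alignment with high probability under additive noise. For multiplicative noise see \cite{AH}, where the noise acts directly on velocity fluctuations, and \cite{HWWZ}, which treats $\beta<1$. For kinetic Fokker--Planck models see \cite{DFT,Ch,Sh1,Sh2}. Noise is known to merge the clusters of finite Hegselmann--Krause systems \cite{SCH}, by making them meet. In our setting the clusters separate linearly in time and would not meet. We know of no earlier result in which noise that does not act on the velocities gives unconditional flocking for an integrable weight.

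Several tools come from elsewhere. The splitting of the velocity into a damped initial part and a bounded remainder, and the common-mass contraction, are taken from \cite{HW}. The reversibility of the MT weights with respect to the local density is known; see \cite{KRT} for a recent use. We also use Nash's frequency splitting \cite{Na} and an identity of IMS localization type \cite{Si}. Harmonic extension is a familiar route to commutator estimates for Riesz energies \cite{RS}. Those estimates concern Lipschitz vector fields, whereas ours needs no relation between position and velocity.

Section \ref{sec:2} collects notation and the deterministic results, and Section \ref{sec:3} states the theorems. Section \ref{sec:4} constructs the solution, Section \ref{sec:5} develops the Lyapunov functionals, and Section \ref{sec:6} proves flocking. Section \ref{sec:7} constructs the two-flock solutions. Section \ref{sec:8} lists what remains open.

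\section{Preliminaries}\label{sec:2}

Throughout, $d\ge2$ and $q:=\max\{1,\beta\}$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and $\diam h$ for the diameter of the essential range of $h$. A prime denotes an independent copy, and $\E'$ is expectation over that copy. The weight satisfies
\begin{equation}\label{B-1}
\phi(x+y)\le(1+|y|)^\beta\phi(x),\qquad|\nabla\phi|\le\frac\beta2\phi,\qquad
\Delta\phi=\beta\,\frac{(\beta+2-d)|x|^2-d}{\langle x\rangle^4}\,\phi\le\frac{\beta^2}4\phi .
\end{equation}

\subsection{The averaging operator and Lagrangian solutions}
For a random position $X$ and an integrable random variable $h$, set
\[
m(x):=\E\phi(x-X),\qquad \T h(x):=\frac{\E[\phi(x-X)h]}{m(x)}.
\]
When the argument is omitted, $m$ and $\T h$ denote the random variables obtained by taking $x=X$. The next lemma adapts Lemmas 4.2, 4.4 and 5.2 of \cite{HW}.

\begin{lemma}\label{L2.1}
Let $L\ge1+\|X^\circ\|_{2q}$ and $\Lambda:=L+|X^\circ|$.
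\begin{enumerate}
\item We have $\PP(|X^\circ|\le2L)\ge3/4$ and $\|\Lambda\|_{2q}\le2L$. For all $x$, with $C=C(\beta)$,
\[
\phi(x-X)\le C\Lambda^\beta m(x),\qquad m(X)\ge C^{-1}\Lambda^{-\beta},\qquad|\T h(x)|\le CL^\beta\|h\|_2 .
\]
\item If $\widetilde\T$ is built from $\widetilde X$ and $\|X-\widetilde X\|_\infty\le\varrho$, then $|\T h-\widetilde\T h|\le(e^{2\beta\varrho}-1)\widetilde\T|h|$.
\item Suppose that $\phi(x-X)\ge k\,m(x)$ on an event $A$, for all $x$ in a set $\cZ$. Then
\[
|\T h(x)-\T h(\tilde x)|\le(1-k\,\PP(A))\diam h\qquad\text{for }x,\tilde x\in\cZ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two claims follow from the inequalities of Chebyshev and Minkowski. By \eqref{B-1},
\[
m(x)\ge\phi(x-X)\,\E'(1+|X-X'|)^{-\beta}\ge\tfrac34(3\Lambda)^{-\beta}\phi(x-X).
\]
Taking $x=X$ and using Cauchy--Schwarz give the other two bounds.

(2) Since $\log\phi$ is $\beta/2$-Lipschitz, $\phi(X-X')$ and $m$ each change by a factor at most $e^{\beta\varrho}$.

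(3) The probability measures $m(x)^{-1}\phi(x-X)\di\PP$, $x\in\cZ$, all dominate $k\mathbf 1_A\di\PP$. This common part cancels in the difference.
\end{proof}

Let $(X_0,V_0)$ have law $\mu_0$, and let $B$ be an independent Brownian motion. Write $\mathcal F_t$ for the filtration they generate, and $m(t,\cdot)$, $\T_t$ for the objects built from $X_t$.

\begin{definition}\label{D2.1}
A \emph{Lagrangian solution} to \eqref{A-2} is a continuous adapted process $(X_t,V_t)$ such that
\[
\di X_t=V_t\di t+\sqrt{2\nu}\di B_t,\qquad\dot V_t=\kappa(\T_tV_t-V_t),
\]
and such that the remainder $U_t:=V_t-e^{-\kappa t}V_0$ is essentially bounded on bounded time intervals.
\end{definition}
By It\^o's formula, the law $\mu_t$ of $(X_t,V_t)$ is a weak solution to \eqref{A-2}.

\subsection{Previous results}
Without noise the threshold is $\beta=1$. We recall this for comparison only.

\begin{proposition}[{\cite[Theorem 3.2]{HW}}]\label{P2.1}
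Let $\nu=0$ and $\beta\le1$, and let $\mu_0$ have finite second moments. Then the solution flocks, and $\|V_t^\circ\|_2\le Ce^{-\lambda t}$ with constants $C,\lambda>0$ that depend on $\mu_0$.
\end{proposition}

\begin{remark}\label{R2.1}
For $\nu=0$ and $\beta>1$, take $\mu_0=\frac12(\delta_{(Te_1,e_1)}+\delta_{(-Te_1,-e_1)})$. The right-hand cluster $(xe_1,ve_1)$ obeys $\dot v\ge-2\kappa\dot x\langle2x\rangle^{-\beta}$ as long as $v>0$. Hence $v\ge1-\kappa\int_{2T}^\infty\langle r\rangle^{-\beta}\di r\ge\frac12$ for all time if $T$ is large, and the solution does not flock.
\end{remark}

\section{Description of main results}\label{sec:3}

In all statements, $\kappa>0$ and $\nu>0$ are arbitrary.

\subsection{Global well-posedness}
\begin{proposition}\label{P3.1}
Let $\beta>0$, and let $\mu_0$ have finite moments of order $2q$. Then \eqref{A-2} has a unique global Lagrangian solution, and $\sup_{t\ge0}\|U_t\|_\infty<\infty$.
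\end{proposition}
The proof is in Section \ref{sec:4}.

\subsection{Unconditional flocking}
\begin{theorem}[Flocking up to the exponent two]\label{T3.1}
Suppose that
\begin{equation}\label{C-1}
d\ge2\ \text{ and }\ 0<\beta<2,\qquad\text{or}\qquad d\ge3\ \text{ and }\ \beta=2 .
\end{equation}
There is $\eta=\eta(d,\beta)>0$ with the following property. For every $\mu_0$ with finite moments of order $2q$, there are a vector $v_\infty\in\R^d$, a random variable $X_\infty\in L^{2q}$ and a constant $C$ such that, almost surely and for all $t\ge0$,
\begin{align*}
|V_t-v_\infty|&\le e^{-\kappa t}|V_0|+Ce^{-\eta\kappa t},\\
\big|X_t-v_\infty t-\sqrt{2\nu}B_t-X_\infty\big|&\le\kappa^{-1}e^{-\kappa t}|V_0|+Ce^{-\eta\kappa t}.
\end{align*}
In particular, the solution flocks.
\end{theorem}

The proof occupies Sections \ref{sec:5} and \ref{sec:6}, and has four steps.
\begin{itemize}
\item \textbf{Step A} (Commutator inequality): compression is controlled by the two dissipations (Lemma \ref{L5.2}).
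\item \textbf{Step B} (Lyapunov functionals): the functionals \eqref{A-3} decrease, up to an exponentially small error caused by unbounded velocities (Proposition \ref{P5.1}).
\item \textbf{Step C} (Contraction on time windows): the range of $U$ shrinks by a fixed factor on every sufficiently long window (Lemma \ref{L6.1}).
\item \textbf{Step D} (Bootstrap): iteration gives $\diam U_t\le Ct^{-2}$. The flock then spreads diffusively, and the normalized kernels share a fixed amount of mass (Section \ref{sec:6.2}).
\end{itemize}

The effect carries over to large finite flocks, uniformly in time.

\begin{corollary}\label{C3.1}
In Theorem \ref{T3.1}, let $\mu_0$ also have bounded velocity support. Let $(x_i^N,v_i^N)$ solve \eqref{A-1}, with initial data the first $N$ terms of an i.i.d.\ sequence of law $\mu_0$, independent of the noise. Then almost surely, for all $t\ge0$,
\[
\limsup_{N\to\infty}\ \sup_{s\ge t}\ \max_{1\le i\le N}|v_i^N(s)-v_\infty|\le Ce^{-\eta\kappa t}.
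\]
\end{corollary}

\subsection{Sharpness of the exponent}
Let $\varsigma$ be uniform on $\{-1,1\}$, and let $\mathcal N$ be an independent standard Gaussian vector. Denote by $\mu^T$ the law of $(\varsigma Te_1+\sqrt{2\nu T}\mathcal N,\ \varsigma e_1)$.

\begin{theorem}[Two flocks beyond the exponent two]\label{T3.2}
Let $d\ge2$ and $2<\beta<d+1$, and let $T$ be sufficiently large. For the solution with initial datum $\mu^T$ there is $c_\infty\in[\frac12,1]$ such that the law of $V_t$ converges weakly to $\frac12(\delta_{c_\infty e_1}+\delta_{-c_\infty e_1})$. In particular, the solution does not flock.
\end{theorem}
The proof is in Section \ref{sec:7}.

\begin{remark}\label{R3.1}
\begin{enumerate}
\item For $1<\beta<2$, the datum of Remark \ref{R2.1} flocks for every $\nu>0$ and does not flock for $\nu=0$.
\item For $\beta\le1$, the moment assumption is that of Proposition \ref{P2.1}. The rate $\eta\kappa$ is independent of $\mu_0$ and $\nu$, while the constant $C$ depends on both.
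\item Theorem \ref{T3.1} identifies the asymptotic profile. The quadratic Wasserstein distance between $\mu_t$ and $\mathrm{Law}(v_\infty t+\sqrt{2\nu}B_t)\otimes\delta_{v_\infty}$ stays bounded, although both measures spread like $\sqrt t$.
\end{enumerate}
\end{remark}

\section{The Lagrangian solution}\label{sec:4}

We prove Proposition \ref{P3.1} by the scheme of \cite[Section 4]{HW}. In terms of the remainder, the system reads
\begin{align}
&\dot U_t=\kappa(\T_tU_t-U_t)+R_t,\qquad R_t:=\kappa e^{-\kappa t}\T_tV_0,\qquad U_0=0,\label{D-1}\\
&X_t=X_0+\frac{1-e^{-\kappa t}}\kappa V_0+\int_0^tU_s\di s+\sqrt{2\nu}B_t .\label{D-2}
\end{align}
From now on we apply Lemma \ref{L2.1} with
\begin{equation}\label{D-3}
L(t):=\sqrt{1+t}+\|X_t^\circ\|_{2q}\le C\sqrt{1+t}+\int_0^t\diam U_s\di s .
\end{equation}
Since $\beta\le q$, Jensen's inequality and Lemma \ref{L2.1}(1) give
\begin{equation}\label{D-4}
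\T_t|V_0|\le(\T_t|V_0|^q)^{1/q}\le CL(t)^{\beta/q}\|V_0\|_{2q}\le CL(t).
\end{equation}

\noindent$\bullet$ \textbf{Step A} (Local solution). Consider continuous adapted processes $U$, with the essential supremum norm in time and chance. Two such processes give positions \eqref{D-2} that differ by at most $\int_0^t\|U_s-\widetilde U_s\|_\infty\di s$. By Lemma \ref{L2.1}(2) and \eqref{D-4}, the right-hand side of \eqref{D-1} is bounded and Lipschitz on bounded sets. Picard iteration gives a unique local solution, which continues as long as $\|U_t\|_\infty$ stays bounded.

\smallskip
\noindent$\bullet$ \textbf{Step B} (Global bound). Fix a unit vector $e$ and put $b(t):=\operatorname{ess\,sup}e\cdot U_t$. Duhamel's formula gives
\[
e^{\kappa t}b(t)\le e^{\kappa s}b(s)+\int_s^te^{\kappa r}\big(\kappa b(r)+\|R_r\|_\infty\big)\di r .
\]
Gr\"onwall's lemma then yields the maximum principle
\begin{equation}\label{D-5}
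\operatorname{ess\,sup}e\cdot U_t\le\operatorname{ess\,sup}e\cdot U_s+\int_s^t\|R_r\|_\infty\di r,\qquad s\le t .
\end{equation}
By \eqref{D-3}--\eqref{D-5}, the function $y(t):=\sup_{s\le t}\|U_s\|_\infty$ satisfies
\[
y(t)\le C\int_0^te^{-\kappa s}(1+s)(1+y(s))\di s .
\]
Hence $y$ is bounded and the solution is global. We record that
\begin{equation}\label{D-6}
\|U_t\|_\infty\le C,\qquad L(t)\le C(1+t),\qquad\|R_t\|_\infty\le Ce^{-\kappa t/2}.
\end{equation}
This proves Proposition \ref{P3.1}. \qed

\section{Lyapunov functionals}\label{sec:5}

In this section and the next we assume \eqref{C-1}. Thus $0<\beta\le2$ and $\beta<d$, and \eqref{B-1} gives $|\nabla\phi|\le\phi$ and $\Delta\phi\le\phi$.

\subsection{A commutator inequality}
Let $P_s(x)=c_d\,s\,(s^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. It satisfies
\[
\widehat P_s(\xi)=e^{-s|\xi|},\qquad P_s*P_s=P_{2s},\qquad|\nabla_{x,s}P_s|\le\frac CsP_s .
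\]

\begin{lemma}\label{L5.1}
There is $c_0>0$ such that the function $w(s):=c_0(s^2-1)^{(d-1-\beta)/2}$, $s>1$, satisfies
\[
\phi=\int_1^\infty P_s\,w(s)\di s,\qquad\int_1^sw\le Cs\,w(s),\qquad0<\widehat\phi(\xi)\le C|\xi|^{\beta-d}.
\]
\end{lemma}

\begin{proof}
Put $b=(d-1-\beta)/2>-1/2$. The substitution $s^2-1=\tau\langle x\rangle^2$ gives
\[
\int_1^\infty\frac{s(s^2-1)^b\di s}{(s^2+|x|^2)^{(d+1)/2}}=\frac{\langle x\rangle^{-\beta}}2\int_0^\infty\frac{\tau^b\di\tau}{(1+\tau)^{(d+1)/2}},
\]
and the last integral is finite. If $b\ge0$, then $w$ is nondecreasing and $w\le c_0s^{2b}$. If $b<0$, then $c_0s^{2b}\le w(s)\le c_0(s-1)^{2b}$. In both cases the remaining claims follow, since $2b+1=d-\beta>0$ and $\widehat\phi(\xi)=\int_1^\infty e^{-s|\xi|}w(s)\di s$.
\end{proof}

\begin{lemma}\label{L5.2}
Let $\sigma$ be a finite nonnegative measure on $\R^d\times\R^d$, with mass $|\sigma|$ and bounded velocity support. With all integrals taken against $\di\sigma(x,v)\di\sigma(x',v')$, put
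\[
\mathcal W:=\iint\nabla\phi(x-x')\cdot(v-v'),\qquad\mathcal D:=\iint\phi(x-x')|v-v'|^2,\qquad\cI:=-\iint\Delta\phi(x-x').
\]
Then $\cI\ge0$. Moreover, with constants depending only on $d$ and $\beta$,
\begin{gather}
|\mathcal W|\le C_*\sqrt{\mathcal D\,\cI},\label{E-1}\\
\iint\phi(x-x')\le r^2\cI+Cr^{-\beta}|\sigma|^2\qquad\text{for all }r>0.\label{E-2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho$ be the spatial marginal of $\sigma$. Then
\[
\iint\phi=(2\pi)^{-d}\int\widehat\phi\,|\widehat\rho|^2\di\xi,\qquad\cI=(2\pi)^{-d}\int|\xi|^2\widehat\phi\,|\widehat\rho|^2\di\xi\ge0 .
\]
Splitting the first integral at $|\xi|=1/r$ and using $|\widehat\rho|\le|\sigma|$ gives \eqref{E-2}.

For \eqref{E-1}, let $W(s),D(s),I(s)$ be the three quantities with $P_s$ in place of $\phi$. For $z\in\R^d$ and $y>0$, define
\[
n(z,y):=\int P_y(z-x)\di\sigma,\qquad j(z,y):=\int P_y(z-x)\,v\di\sigma,\qquad\mathsf u:=\frac jn .
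\]
For fixed $y$, the functions $n$, $j$ and all their derivatives lie in $L^2(\di z)$. The semigroup property and Plancherel's theorem give
\begin{gather*}
W(2y)=2\int j\cdot\nabla_zn\di z,\qquad I(2y)=\int|\nabla_zn|^2\di z=\int|\partial_yn|^2\di z,\\
D(2y)=2\int n(z,y)\int P_y(z-x)|v-\mathsf u(z,y)|^2\di\sigma\di z .
\end{gather*}
Since $n\nabla_{z,y}\mathsf u=\int\nabla_{z,y}P_y(z-x)\otimes(v-\mathsf u)\di\sigma$, Cauchy--Schwarz gives
\[
\int n^2|\nabla_{z,y}\mathsf u|^2\di z\le\frac C{y^2}D(2y).
\]
Now differentiate in $y$, integrate by parts in $z$, and insert $j=n\mathsf u$:
\begin{align*}
\frac{\mathrm d}{\mathrm dy}\int j\cdot\nabla_zn\di z&=\int\big(\partial_yj\cdot\nabla_zn-(\nabla_z\cdot j)\,\partial_yn\big)\di z\\
&=\int n\big(\partial_y\mathsf u\cdot\nabla_zn-(\nabla_z\cdot\mathsf u)\,\partial_yn\big)\di z .
\end{align*}
The two terms in which $\mathsf u$ is not differentiated have cancelled. Therefore
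\[
|W'(s)|\le\frac Cs\sqrt{D(s)I(s)} .
\]
Since $W(s)\to0$ as $s\to\infty$, Lemma \ref{L5.1} yields
\[
|\mathcal W|=\Big|\int_1^\infty Ww\di s\Big|\le\int_1^\infty|W'(s)|\Big(\int_1^sw\Big)\di s\le C\int_1^\infty\sqrt{DI}\,w\di s\le C\sqrt{\mathcal D\,\cI}.\qedhere
\]
\end{proof}

\subsection{The dissipation estimate}
Inside $\E'$ we abbreviate $\phi(X_t-X_t')$ to $\phi$, and we usually drop the time variable. Set $(g,h):=\E[m\,gh]$. Then $(g,\T h)=\E\E'[\phi\,gh']$, so $\T$ is self-adjoint for this inner product. Moreover
\begin{equation}\label{E-3}
0\le\T\le1,
\end{equation}
by $\widehat\phi>0$ and Cauchy--Schwarz.

Given $\lambda>0$, $\delta\in(0,1]$, $\theta\in\R^d$ and $s_0\in\R$, put
\[
S:=\frac\lambda2|U|^2+\theta\cdot U+s_0,\qquad G:=e^S,\qquad\Phi:=(G,\T G)+\delta(G,G).
\]
With $\mathsf h(s):=e^s-1-s\ge0$, define
\begin{gather*}
H:=\frac Gm\,\E'\Big[\phi\Big(\mathsf h(S'-S)+\frac\lambda2|U'-U|^2\Big)\Big],\qquad\cH_0:=(G,H),\qquad\cH_1:=(\T G,H),\\
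\mathcal E:=\frac12\E\E'[\phi\,(G-G')^2].
\end{gather*}
Let $\mathcal W,\mathcal D,\cI$ be as in Lemma \ref{L5.2}, with $\sigma$ the image of $G\di\PP$ under $(X,U)$. By symmetry,
\begin{equation}\label{E-4}
\Phi=\E\E'[\phi\,Q],\qquad Q:=(1+\delta)GG'+\frac\delta2(G-G')^2 .
\end{equation}

\begin{lemma}\label{L5.3}
For every $\ell>0$,
\[
\E\E'\big[\phi\,(G^2+G'^2)|U-U'|^2\big]\le\frac4\lambda\cH_0,\qquad\mathcal E\le2\cH_0,\qquad\mathcal E\le2e^{1+\ell}\cH_1+\frac1\ell\cH_0 .
\]
\end{lemma}

\begin{proof}
The first bound follows from the definition of $\cH_0$ by symmetrization.

Put $\Gamma:=m^{-1}\E'[\phi\,(G-G')_+^2]$, so that $\mathcal E=(1,\Gamma)$. For $s\le0$ we have $(1-e^s)^2\le2\mathsf h(s)$. Hence $\Gamma\le2GH$, which gives the second bound.

On the event $\{G\le e^{1+\ell}\T G\}$ it follows that $\Gamma\le2e^{1+\ell}(\T G)H$. On its complement, $\mathsf h(s)\ge-1-s$ and Jensen's inequality give
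\[
H\ge G(S-\T S-1)\ge G\Big(\log\frac G{\T G}-1\Big)\ge\ell G .
\]
There we have $\Gamma\le G^2\le GH/\ell$. The third bound follows.
\end{proof}

\begin{proposition}\label{P5.1}
There are $\delta$ and $\lambda$, depending only on $d,\beta,\kappa,\nu$, such that for all $\theta$ and $s_0$, and for almost every $t$,
\[
\dot\Phi\le-\nu\cI-\kappa\delta\cH_0+C(1+|\theta|)\|G_t\|_\infty^2\,e^{-\kappa t/2}.
\]
The constant $C$ does not depend on $\theta$ or $s_0$.
\end{proposition}

\begin{proof}
Since $S$ is quadratic in $U$,
\[
G\,(\lambda U+\theta)\cdot(U'-U)=G'-G-G\Big(\mathsf h(S'-S)+\frac\lambda2|U'-U|^2\Big).
\]
Together with \eqref{D-1}, this gives
\[
\dot G=\kappa(\T G-G-H)+G\,(\lambda U+\theta)\cdot R .
\]
The process $G$ is bounded and locally Lipschitz in time, and $\phi$ has bounded derivatives. So It\^o's formula applies to \eqref{E-4}:
\begin{equation}\label{E-5}
\dot\Phi=2\big((\T+\delta)G,\dot G\big)+2\nu\,\E\E'[\Delta\phi\;Q]+\E\E'[\nabla\phi\cdot(V-V')\,Q].
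\end{equation}
Here $V-V'=U-U'+e^{-\kappa t}(V_0-V_0')$. By \eqref{D-6}, the terms containing $R$ or $V_0-V_0'$ are bounded by the last term in the statement. Three contributions remain.

\smallskip
\noindent$\bullet$ \textbf{Alignment}. By \eqref{E-3}, we have $((\T+\delta)G,(\T-1)G)\le0$. So the first term of \eqref{E-5} contributes at most
\[
-2\kappa\cH_1-2\kappa\delta\cH_0 .
\]

\noindent$\bullet$ \textbf{Diffusion}. Choose $\ell:=4\nu/\kappa$ and $\delta:=\min\{1,\frac\kappa{2\nu}e^{-1-\ell}\}$. By $\Delta\phi\le\phi$ and Lemma \ref{L5.3}, the second term is at most
\[
-2\nu(1+\delta)\cI+2\nu\delta\mathcal E\le-2\nu(1+\delta)\cI+2\kappa\cH_1+\frac{\kappa\delta}2\cH_0 .
\]

\noindent$\bullet$ \textbf{Transport}. Lemma \ref{L5.3} gives $\mathcal D\le2\cH_0/\lambda$. By \eqref{E-1}, $|\nabla\phi|\le\phi$ and Cauchy--Schwarz, the third term contributes at most
\[
(1+\delta)|\mathcal W|+\frac\delta2\E\E'\big[\phi\,|U-U'|(G-G')^2\big]\le\nu(1+\delta)\cI+\Big(\frac{C_*^2}{\nu\lambda}+\frac{2\delta}{\sqrt\lambda}\Big)\cH_0 .
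\]
Choose $\lambda$ so large that the last bracket is at most $\kappa\delta/2$. Adding the three bounds completes the proof.
\end{proof}

\section{Unconditional flocking}\label{sec:6}

Fix $\delta$ and $\lambda$ as in Proposition \ref{P5.1}. Unless stated otherwise, the positive constants $c,C$ may depend on $d,\beta,\kappa,\nu,\mu_0$.

For a unit vector $e$, let $J_e(t)$ be the smallest closed interval that contains $e\cdot U_s$ almost surely for all $s\ge t$. Put
\[
\omega(t):=\sup_{|e|=1}|J_e(t)| .
\]
The function $\omega$ is bounded and nonincreasing, and $\diam U_t\le\omega(t)$.

\subsection{Contraction on time windows}
\begin{lemma}\label{L6.1}
Let $\chi:=1-(1-e^{-\kappa})/16$. There are constants $K$ and $T_0$ such that, whenever
\begin{equation}\label{F-1}
T_0\le t_0<t_1\le t_0^2\qquad\text{and}\qquad\int_{t_0}^{t_1}\frac{\mathrm dt}{L(t)}\ge K\sqrt{\log t_1},
\end{equation}
we have $\omega(t_1+1)\le\chi\,\omega(t_0)+t_0^{-3}$.
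\end{lemma}

\begin{proof}
Fix $e$, and choose an interval $[a,b]\supset J_e(t_0)$ of length $\omega(t_0)+t_0^{-3}$. For $t\ge t_0$ set
\[
M:=48\log t_1,\qquad Y_t:=\frac{e\cdot U_t-b}{b-a}\in[-1,0],\qquad G_t:=\exp\Big(\frac\lambda2|U_t|^2+MY_t\Big).
\]
This is the weight of Proposition \ref{P5.1}, with $|\theta|\le Mt_0^3$. By \eqref{D-6}, $e^{MY}\le G\le Ce^{MY}\le C$. If $T_0$ is large, then $L(t)\ge\sqrt M$ for all $t\ge t_0$.

Call $t$ \emph{low} if $\PP(Y_t\le-\frac12)\ge\frac12$. Replacing $e$ by $-e$ and $[a,b]$ by $[-b,-a]$ turns $Y$ into $-1-Y$, and does not change $|J_e|$. Every time is low for one of these two choices. So we may assume that the low times carry at least half of the integral in \eqref{F-1}.

\smallskip
\noindent$\bullet$ \textbf{Step A} (Coercivity at low times). Consider the events
\[
A:=\{Y\ge-\tfrac14\},\qquad A_0:=\{Y\le-\tfrac12,\ |X^\circ|\le2L\}.
\]
At a low time, $\PP(A_0)\ge\frac14$. If the first copy lies in $A$ and the second in $A_0$, then
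\[
\phi(X-X')\ge(3\Lambda)^{-\beta},\qquad\mathsf h(S'-S)\ge\frac M4-C\ge\frac M8 .
\]
Using Cauchy--Schwarz and $\E\Lambda^\beta\le CL^\beta$, we obtain
\[
\cH_0\ge cM\,\E[G^2\Lambda^{-\beta};A]\ge cML^{-\beta}\,\E[G;A]^2 .
\]
Outside $A$ we have $G\le Ce^{-M/4}$. Therefore
\begin{equation}\label{F-2}
(\E G)^2\le\frac{CL^\beta}M\cH_0+Ce^{-M/2}.
\end{equation}
By \eqref{E-4} and Lemma \ref{L5.3}, $\Phi\le2\E\E'[\phi\,GG']+2\cH_0$. Apply \eqref{E-2} with $r^2=L/\sqrt M\ge1$, and insert \eqref{F-2}. Since $\beta\le2$,
\[
\frac{r^{-\beta}L^\beta}M=\frac{(L\sqrt M)^{\beta/2}}M\le\frac L{\sqrt M}.
\]
We conclude that, at low times,
\begin{equation}\label{F-3}
\Phi\le\frac{C_1L}{\sqrt M}\big(\nu\cI+\kappa\delta\cH_0\big)+C_1e^{-M/2}.
\end{equation}

\noindent$\bullet$ \textbf{Step B} (Decay of $\Phi$). By Proposition \ref{P5.1} and \eqref{F-3}, the function $y:=(\Phi-C_1e^{-M/2})_+$ satisfies
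\[
\dot y\le-\frac{\sqrt M}{C_1L}\mathbf 1_{\{t\text{ low}\}}\,y+CMt_0^3e^{-\kappa t/2}\quad\text{for a.e.\ }t\ge t_0,\qquad y(t_0)\le C .
\]
Take $K:=\sqrt{48}\,C_1$. Then the damping coefficient has integral at least $M/2$ over $[t_0,t_1]$. Since $M\le96\log t_0$, the source has integral at most $e^{-M/2}$ when $T_0$ is large. Hence
\[
\Phi(t)\le Ce^{-M/2}\qquad\text{for }t\ge t_1 .
\]

\noindent$\bullet$ \textbf{Step C} (A pointwise bound). Let $t\in[t_1,t_1+1]$, so that $L\le Ct_1$. Lemma \ref{L2.1}(1) gives
\[
(\E G)^2\le\E[m^{-1}]\,(G,G)\le CL^\beta\Phi .
\]
Using the same lemma and $G\le C$,
\[
\T G\le CL^\beta\|G\|_2\le CL^\beta(\E G)^{1/2}\le Ct_1^{5/2}e^{-M/8}\le e^{-M/16}.
\]
The last inequality holds for large $T_0$ because $e^{M/16}=t_1^3$. By Jensen's inequality, $M\,\T Y\le\log\T G\le-M/16$. This means that
\[
\T_t(e\cdot U_t)\le b-\frac{b-a}{16}\qquad\text{for }t_1\le t\le t_1+1 .
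\]
Integrate \eqref{D-1} over this unit interval, and then use \eqref{D-5}. For all $s\ge t_1+1$ we get
\[
a\le e\cdot U_s\le b-(1-\chi)(b-a)+Ce^{-\kappa t_0/2}.
\]
So $|J_e(t_1+1)|\le\chi\,\omega(t_0)+t_0^{-3}$ for large $T_0$. All constants are independent of $e$.
\end{proof}

\subsection{Proof of Theorem \ref{T3.1}}\label{sec:6.2}

\noindent$\bullet$ \textbf{Step A} (Slow decay). Let $\tau_n:=e^{An^2}$. By \eqref{D-6}, the integral of $1/L$ over $[\tau_n,\tau_{n+1}-1]$ is at least $cAn$. On the other hand, $\sqrt{\log\tau_{n+1}}=\sqrt A\,(n+1)$. So for a large fixed $A$, these windows satisfy \eqref{F-1} for all $n\ge3$. Thus
\[
\omega(\tau_{n+1})\le\chi\,\omega(\tau_n)+\tau_n^{-3},
\]
and $\omega(\tau_n)$ decays geometrically. By monotonicity and \eqref{D-3}, for $t\ge2$,
\[
\omega(t)\le Ce^{-c\sqrt{\log t}}\le\frac C{\log t},\qquad L(t)\le\frac{Ct}{\log t}.
\]

\noindent$\bullet$ \textbf{Step B} (Integrable decay). Fix $\alpha>1$ with $\chi\alpha^2<1$. For large $t$, the integral of $1/L$ over $[t,\alpha t-1]$ is now at least $c\log t$, so this window satisfies \eqref{F-1}. Hence $\omega(\alpha t)\le\chi\,\omega(t)+t^{-3}$. Multiplying by $(\alpha t)^2$ and iterating gives
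\begin{equation}\label{F-4}
\omega(t)\le Ct^{-2}.
\end{equation}

\noindent$\bullet$ \textbf{Step C} (A universal common mass). In this step $t$ is large, and $c',C'$ depend only on $d$ and $\beta$. Put $\ell:=\sqrt{\nu t}\ge1$, and write
\[
X_t=Z+\sqrt{2\nu}(B_t-B_{t/2})+\int_{t/2}^tU_s^\circ\di s,\qquad Z:=X_{t/2}+\int_{t/2}^t(e^{-\kappa s}V_0+\E U_s)\di s .
\]
The variable $Z$ is $\mathcal F_{t/2}$-measurable, and $\E Z=\E X_t$. By \eqref{F-4} and \eqref{D-2}, for large $t$,
\[
\Big|\int_{t/2}^tU_s^\circ\di s\Big|\le1,\qquad\|Z^\circ\|_2+\|X_t^\circ\|_2\le C'\ell .
\]
Since $\beta<d$, a standard Gaussian vector satisfies $\E|y+\ell\mathcal N|^{-\beta}\le C'(\ell+|y|)^{-\beta}$. Conditioning on $\mathcal F_{t/2}$ and using \eqref{B-1}, we get
\[
m(t,x)\le C'\,\E(\ell+|x-Z|)^{-\beta}\le C'\,\frac{\E(1+|Z^\circ|/\ell)^\beta}{(\ell+|x-\E X_t|)^\beta}\le\frac{C'}{(\ell+|x-\E X_t|)^\beta}.
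\]
With probability at least $3/4$ we have $|X_t^\circ|\le2\|X_t^\circ\|_2$. On this event,
\[
\phi(x-X_t)\ge c'(\ell+|x-\E X_t|)^{-\beta}\qquad\text{for every }x .
\]
Lemma \ref{L2.1}(3) therefore provides $\eta=\eta(d,\beta)\in(0,\frac14]$ such that
\[
\diam\T_tU_t\le(1-\eta)\diam U_t\qquad\text{for all large }t .
\]

\noindent$\bullet$ \textbf{Step D} (Exponential convergence). For large $s\le t$, equation \eqref{D-1} gives
\[
e^{\kappa t}\diam U_t\le e^{\kappa s}\diam U_s+\int_s^te^{\kappa r}\big(\kappa(1-\eta)\diam U_r+2\|R_r\|_\infty\big)\di r .
\]
By Gr\"onwall's lemma and \eqref{D-6}, $\diam U_t\le Ce^{-\eta\kappa t}$. Consequently
\[
|\dot U_t|\le\kappa\diam U_t+\|R_t\|_\infty\le Ce^{-\eta\kappa t}.
\]
So $U_t$ converges, its limit $v_\infty$ is deterministic, and $|U_t-v_\infty|\le Ce^{-\eta\kappa t}$. The theorem follows from \eqref{D-2}, with
\[
X_\infty:=X_0+\kappa^{-1}V_0+\int_0^\infty(U_s-v_\infty)\di s.
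\]
\qed

\subsection{Proof of Corollary \ref{C3.1}}
We use synchronous coupling \cite{Sz}. Let $(X^i,V^i)$ be independent Lagrangian solutions with the same data and noise as the particles. Let $u^N$ be the field in \eqref{A-2} computed from the empirical measure of the first $N$ of them, and set
\[
\varepsilon_N(s):=\sup_x|u^N(s,x)-u(s,x)| .
\]
All velocities lie in a fixed ball, so $\varepsilon_N$ is bounded.

By \eqref{B-1}, the functions $\xi\mapsto\phi(x-\xi)/\phi(x)$, $x\in\R^d$, are equi-Lipschitz on compact sets, and lie between $(1+|\xi|)^{-\beta}$ and $(1+|\xi|)^\beta$. So the strong law of large numbers holds uniformly in $x$ for the numerator and the denominator of $u^N$, both divided by $\phi(x)$. The limiting denominator is bounded below. Thus $\varepsilon_N(s)\to0$ almost surely for each $s$. By Fubini's theorem and dominated convergence, almost surely $\int_0^t\varepsilon_N\to0$ for all $t$.

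Apply Lemma \ref{L2.1}(2) to the uniform measure on $\{1,\dots,N\}$. Since the velocities are bounded, it shows that $\Delta_N:=\max_i(|x_i^N-X^i|+|v_i^N-V^i|)$ satisfies
\[
\Delta_N(t)\le C\int_0^t(\Delta_N+\varepsilon_N)\di s .
\]
Hence $\Delta_N(t)\to0$. Finally, $\max_i|v_i^N(s)-v_\infty|$ is nonincreasing in $s$, because each velocity relaxes to a convex combination of velocities. Theorem \ref{T3.1} now gives the claim. \qed

\section{Persistence of two flocks}\label{sec:7}

We prove Theorem \ref{T3.2}. The noise carries a positive mass of agents into the gap between the two flocks, and these agents might form a bridge. We show that they stay too dilute to do so. For this we compare the dynamics with a one-dimensional diffusion whose Fokker--Planck equation has an explicit solution.

\subsection{The bootstrap assumptions}
Shift time so that the datum $\mu^T$ is attained at time $T$. For $0\le s\le T$, set $X_s:=\varsigma se_1+\sqrt{2\nu}B_s$ and $V_s:=\varsigma e_1$.

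By the maximum principle, $V_t=v_te_1$ with $|v_t|\le1$, and we regard $u$ as a scalar. Write $X_t=(x_t,y_t)\in\R\times\R^{d-1}$, so that $y_t=\sqrt{2\nu}B_t^\perp$. We have
\begin{equation}\label{G-1}
v_t=\int_{-\infty}^t\kappa e^{-\kappa(t-s)}g_s\di s,\qquad g_s:=\begin{cases}\varsigma,&s\le T,\\u(s,X_s),&s>T.\end{cases}
\end{equation}
By uniqueness, the joint law of $(\varsigma,B,X,v)$ is invariant under a simultaneous change of sign of $\varsigma$, $B^1$, $x$ and $v$. In particular, $u$ is odd in $x$. By \eqref{B-1}, Lemma \ref{L2.1}(1) and dominated convergence, $u$ is Lipschitz in space and continuous in time, uniformly in space.

Fix exponents $a$ and $\vartheta$ with
\[
\frac12<a<\min\Big\{1,\frac{\beta-1}2\Big\},\qquad\frac{(\beta-d)_+}2<\vartheta<\frac12 .
\]
This is possible because $2<\beta<d+1$. Then take $\varepsilon>0$ small, put $\gamma:=\frac12+\varepsilon$, and finally take $T$ large. We write $A\lesssim A'$ for $A\le CA'$, and $A\preceq A'$ for $A\le Ct^{K\varepsilon}A'$. Here $K$ depends only on $d$ and $\beta$, and $C$ is independent of $t$ and $T$.

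Let $\cZ_t$ be the closed ball with center $z(t)e_1$ and radius $t^\gamma$. The functions $z,c,\bar c$ are defined by $z=t$ and $c=\bar c=1$ for $t\le T$, and by
\[
\dot z=c,\qquad\dot c=\kappa\Big(\min_{\cZ_t}u-c\Big),\qquad\dot{\bar c}=\kappa\Big(\max_{\cZ_t}u-\bar c\Big)\qquad\text{for }t\ge T .
\]
Thus $-1\le c\le\bar c\le1$. The field generated by two point masses at $\pm z$ is modeled by
\[
\bar u(t,x):=c(t)F\Big(\frac x{z(t)}\Big),\qquad F(\xi):=\frac{|\xi+1|^\beta-|\xi-1|^\beta}{|\xi+1|^\beta+|\xi-1|^\beta}.
\]
The function $F$ is odd, and satisfies $(1+|\xi|)|F'(\xi)|\lesssim1$ and $0\le1-F(\xi)\le|\xi-1|^\beta$.

Fix $t\ge T$, and assume that for all $s\in[T,t]$,
\begin{equation}\tag{H}\label{H}
c(s)\ge\frac12,\qquad\bar c(s)-c(s)\le s^{-a-\varepsilon},\qquad\sup_{x\in\R,\ |y|\le s^\gamma}|u(s,x,y)-\bar u(s,x)|\le s^{-a}.
\end{equation}
We shall show that all three inequalities are then strict. Note first that $s/2\le z(s)\le s$, and that $|\bar u-c|\lesssim s^{(\gamma-1)\beta}\le s^{-1}$ on $\cZ_s$. Hence $|\dot c|\lesssim s^{-a}$, and
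\begin{equation}\label{G-2}
|\partial_s\bar u|\lesssim s^{-a},\qquad|\partial_x\bar u|\lesssim s^{-1}.
\end{equation}

\begin{lemma}\label{L7.1}
Let $s\le t$ be large, and let $x\ge0$, $r_\pm:=|x\mp z(s)|$, $0\le p\le1$ and $0\le\zeta\le s$. Suppose that $m_\pm\ge0$ satisfy $m_+\gtrsim\max\{r_+,s^\gamma\}^{-\beta}$, and
\[
m_\pm r_\pm^\beta=p+O\Big(\frac\zeta{r_\pm}+\frac{s^{2\gamma}}{r_\pm^2}\Big)\qquad\text{whenever }r_\pm\ge s^\gamma .
\]
Then $|m_+(c-\bar u)-m_-(c+\bar u)|\lesssim m_+(\zeta/s+s^{2\gamma-2})$ at the point $(s,x)$.
\end{lemma}

\begin{proof}
The left-hand side equals $2c\,|m_+r_+^\beta-m_-r_-^\beta|/(r_+^\beta+r_-^\beta)$, and $r_-\ge\max\{r_+,s/2\}$. If $r_+\ge s^\gamma$, it is
\[
\lesssim m_+\Big(\frac{r_+}{r_-}\Big)^\beta\Big(\frac\zeta{r_+}+\frac{s^{2\gamma}}{r_+^2}\Big).
\]
If $r_+<s^\gamma$, it is $\lesssim s^{-\beta}(m_+s^{\gamma\beta}+1)\lesssim m_+s^{(\gamma-1)\beta}$. Since $\beta>2$, both bounds suffice.
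\end{proof}

\subsection{A density bound}
Define the event
\[
\cG_t:=\big\{\sqrt{2\nu}\,|B_s-B_{s'}|\le(1+|s-s'|)^{1/2}\log t\ \text{ for all }s,s'\in[0,t]\big\}.
\]
A union bound over integer times gives $\PP(\cG_t^c)\le C_nt^{-n}$ for every $n$.

On $\cG_t$ we have $\sqrt{2\nu}|B_s|\le s^\gamma/8$ for $t^\varepsilon/2\le s\le t$. For these $s$ it follows that $|g_s-\bar u(s,x_s)|\le s^{-a}$. Indeed, this is \eqref{H} when $s>T$, and follows from the bound on $1-F$ when $s\le T$. Next, \eqref{G-2} gives, on $\cG_t$,
\[
|\bar u(s',x_{s'})-\bar u(s,x_s)|\lesssim(1+s-s')s^{-a}\qquad\text{for }t^\varepsilon\le s\le t,\quad s/2\le s'\le s .
\]
Inserting these two bounds into \eqref{G-1}, we obtain
\begin{equation}\label{G-3}
|v_s-\bar u(s,x_s)|\lesssim s^{-a}\qquad\text{on }\cG_t,\quad\text{for }t^\varepsilon\le s\le t .
\end{equation}

\begin{lemma}\label{L7.2}
Every unit cube $\mathcal Q\subset\R^d$ satisfies $\PP(\cG_t,X_t\in\mathcal Q)\preceq t^{-d/2}$. If $\mathcal Q$ contains a point $(x,y)$ with $\big||x|-z(t)\big|\ge\varrho\ge t^\gamma/4$, then
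\[
\PP(\cG_t,X_t\in\mathcal Q)\preceq t^{-(d-1)/2}\varrho^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $\psi(s,\xi):=\E\langle\xi+\sqrt{2\nu}B_s^1\rangle^{-\beta}$, which solves $\partial_s\psi=\nu\partial_\xi^2\psi$. For large $s$,
\[
(\sqrt s+|\xi|)^{-\beta}\lesssim\psi\lesssim s^{-1/2},\qquad\psi=|\xi|^{-\beta}\big(1+O(s^{2\gamma}/\xi^2)\big)\quad\text{for }|\xi|\ge s^\gamma/8 .
\]
For the expansion, apply Taylor's formula on the event $\sqrt{2\nu}|B^1_s|\le|\xi|/2$. The linear term vanishes by symmetry, and the complementary event has probability $\lesssim|\xi|^{-\beta-2}$.

Put
\[
\psi_\pm:=\psi(s,x\mp z(s)),\qquad\bar m:=\psi_++\psi_-,\qquad\tilde u:=c\,\frac{\psi_+-\psi_-}{\bar m}.
\]
The drift $\tilde u$ is bounded and Lipschitz in $x$. Since $\dot z=c$, we have the exact identity
\begin{equation}\label{G-4}
\partial_s\bar m+\partial_x(\tilde u\,\bar m)=\nu\partial_x^2\bar m .
\end{equation}
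Lemma \ref{L7.1} with $p=1$ and $\zeta=0$, together with oddness in $x$, gives $|\tilde u-\bar u|\lesssim s^{2\gamma-2}\le s^{-a}$. So \eqref{G-3} also holds with $\tilde u$ in place of $\bar u$, with some constant $C_2$.

Let $t_0:=t^\varepsilon$. On $[t_0,t_0+1]$ put $b_s:=v_s$. On $(t_0+1,t]$ let $b_s$ be $v_s-\tilde u(s,x_s)$, truncated at $\pm C_2s^{-a}$. Define $\tilde x$ by
\[
\di\tilde x_s=\big(\mathbf 1_{\{s>t_0+1\}}\tilde u(s,\tilde x_s)+b_s\big)\di s+\sqrt{2\nu}\di B_s^1,\qquad\tilde x_{t_0}=x_{t_0}.
\]
Then $\tilde x=x$ on $\cG_t$. The process $b$ is adapted, and $\int_{t_0}^tb_s^2\di s\lesssim1$ because $a>\frac12$. By Girsanov's theorem \cite[Section 3.5]{KS}, there is a measure $\mathbb Q$, equal to $\PP$ on $\mathcal F_{t_0}$, under which
\[
\Big(B^1+(2\nu)^{-1/2}\int_{t_0}^{\cdot}b_s\di s,\ B^\perp\Big)
\]
is a Brownian motion. The density $\mathrm d\PP/\mathrm d\mathbb Q$ has moments of every order, bounded uniformly in $t$ and $T$. So H\"older's inequality gives $\PP(A)\lesssim\mathbb Q(A)^{1-\varepsilon}$ for every event $A$.

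Work under $\mathbb Q$, conditionally on $\mathcal F_{t_0}$, on the event $\{|x_{t_0}|\le2t_0\}\supset\cG_t$. Then $\tilde x_{t_0+1}$ is Gaussian with mean $x_{t_0}$ and variance $2\nu$, so its density is $\lesssim t_0^\beta\,\bar m(t_0+1,\cdot)$. Afterwards $\tilde x$ is the diffusion whose Fokker--Planck equation is \eqref{G-4}. By comparison, the density of $\tilde x_t$ is $\lesssim t_0^\beta\,\bar m(t,\cdot)$. The variable $y_t$ is conditionally independent of $\tilde x_t$, with density $\lesssim t^{-(d-1)/2}$. Therefore
\[
\PP(\cG_t,X_t\in\mathcal Q)\lesssim\Big(t^{\varepsilon\beta}\,t^{-(d-1)/2}\sup_{\mathcal Q}\bar m(t,\cdot)\Big)^{1-\varepsilon}.
\]
On $\cG_t$ we have $|x_t|\le2t$, and $\bar m\gtrsim t^{-\beta}$ in this range. So the exponent $1-\varepsilon$ costs only a factor $t^{K\varepsilon}$. The bounds on $\psi$ finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3.2}}
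Split $\cG_t$ into the two flocks and the stragglers:
\[
\cC_\pm:=\cG_t\cap\{|x_t\mp z|\le t^\gamma/4\},\qquad\cS:=\cG_t\setminus(\cC_+\cup\cC_-).
\]
Since $|y_t|\le t^\gamma$ on $\cG_t$ and $\beta>2$, summing Lemma \ref{L7.2} over cubes gives
\begin{equation}\label{G-5}
\PP(\cS)\preceq t^{-(\beta-1)/2},\qquad\E\big[\,\big||x_t|-z\big|\,;\cS\big]\preceq1 .
\end{equation}
By symmetry, $p:=\PP(\cC_+)=\PP(\cC_-)\ge\frac14$.

\smallskip
\noindent$\bullet$ \textbf{Step A} (Velocity and center of each flock). On $\cC_+$ we have $X_s\in\cZ_s$ for $t-t^\varepsilon\le s\le t$. If one of these times is at most $T$, this forces $\varsigma=1$. Comparing \eqref{G-1} with the equations for $c$ and $\bar c$, and using symmetry, we get
\begin{equation}\label{G-6}
\operatorname{dist}\big(\pm v_t,[c,\bar c]\big)\le2e^{-\kappa t^\varepsilon}\quad\text{and}\quad|v_t\mp c|\le2t^{-a-\varepsilon}\qquad\text{on }\cC_\pm .
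\end{equation}
The estimates \eqref{G-5} and \eqref{G-6} also hold at every earlier time $s\in[T,t]$. Since $a<(\beta-1)/2$, It\^o's formula gives
\[
\frac{\mathrm d}{\mathrm ds}\big(\E\langle x_s\rangle-z\big)=\E\Big[\frac{x_sv_s}{\langle x_s\rangle}-c+\frac\nu{\langle x_s\rangle^3}\Big]=O(s^{-a-\varepsilon}).
\]
Also $\E\langle x_T\rangle-T=O(1)$. By symmetry and \eqref{G-5},
\[
\big|\E\langle x_t\rangle-z-2\E[x_t-z;\cC_+]\big|\preceq1 .
\]
Therefore
\begin{equation}\label{G-7}
\zeta:=\big|\E[x_t-z;\cC_+]\big|\lesssim t^{1-a-\varepsilon}.
\end{equation}

\noindent$\bullet$ \textbf{Step B} (Weight of the stragglers). Fix a point $\mathbf p=(x,y)$ with $x\ge0$ and $|y|\le t^\gamma$. Put
\[
r:=\max\{|x-z|,t^\gamma\},\qquad\varphi:=\phi(\mathbf p-X_t),\qquad m:=\E\varphi,\qquad m_\pm:=\E[\varphi;\cC_\pm].
\]
Then $m\ge m_+\gtrsim r^{-\beta}$. Since $\|X_t\|_{2q}\lesssim t$, Lemma \ref{L2.1}(1) gives $\E[\varphi;\cG_t^c]\le t^{-\beta}m$. This contribution is negligible in all that follows.

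Let $\cS_1:=\cS\cap\{|x_t-x|\le r/2\}$ and $\cS_2:=\cS\setminus\cS_1$. On $\cS_1$ we have $\big||x_t|-z\big|\ge r/4$. Because $\beta>2$, for $k=0,1$,
\[
\int_{|y'|\le3t^\gamma}\int_\R\langle(x',y')\rangle^{k-\beta}\di x'\di y'\lesssim t^{\gamma(d-2+k)} .
\]
Hence Lemma \ref{L7.2} and \eqref{G-5} give
\begin{equation}\label{G-8}
\E[\varphi;\cS_1]\preceq t^{-1/2}m,\qquad\E[\varphi\,|x_t-x|;\cS_1]\preceq m,\qquad\E[\varphi;\cS_2]\preceq t^{-(\beta-1)/2}m .
\end{equation}

\noindent$\bullet$ \textbf{Step C} (The velocity field). We estimate
\[
u(t,\mathbf p)-\bar u(t,x)=m^{-1}\E\big[\varphi\,(v_t-\bar u(t,x))\big].
\]
By \eqref{G-2} and \eqref{G-3}, we have $|v_t-\bar u(t,x)|\lesssim t^{-a}+|x_t-x|/t$ on $\cS_1$. So by \eqref{G-8}, the stragglers contribute
\[
\preceq t^{-a-1/2}+t^{-1}+t^{-(\beta-1)/2}.
\]
By \eqref{G-6}, the two flocks contribute
\[
m^{-1}\big(m_+(c-\bar u)-m_-(c+\bar u)\big)+O(t^{-a-\varepsilon}).
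\]
If $r_\pm=|x\mp z|\ge t^\gamma$, Taylor's formula gives, on $\cC_\pm$,
\[
\varphi=r_\pm^{-\beta}\Big(1+\beta\,\frac{x_t\mp z}{x\mp z}+O\Big(\frac{t^{2\gamma}}{r_\pm^2}\Big)\Big).
\]
Thus Lemma \ref{L7.1} applies, with $\zeta$ from \eqref{G-7}. For small $\varepsilon$ and large $T$ we conclude that
\begin{equation}\label{G-9}
|u(t,\mathbf p)-\bar u(t,x)|\le Ct^{-a-\varepsilon}\le\tfrac12t^{-a}.
\end{equation}
By oddness, the same bound holds for $x<0$.

\smallskip
\noindent$\bullet$ \textbf{Step D} (Alignment within a flock). Now let $\mathbf p\in\cZ_t$, so that $r=t^\gamma$. Let $v_t^*$ be the point of $[c,\bar c]$ nearest to $v_t$. On $\cG_t$, by \eqref{G-3} and \eqref{B-1},
\[
|v_t-v_t^*|\lesssim t^{-a}+\Big(\frac{|x_t-z|}t\Big)^\beta,\qquad\varphi\,|x_t-z|^\beta\lesssim1+t^{\gamma\beta}\varphi .
\]
Use these bounds on $\cS\cup\cC_-$, together with \eqref{G-8} and $m_-\lesssim t^{-\beta}$. Use \eqref{G-6} on $\cC_+$. This gives
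\[
f(t):=\sup_{\mathbf p\in\cZ_t}m^{-1}\E\big[\varphi\,|v_t-v_t^*|\big]\preceq t^{-a-1/2}+t^{-\beta/2}\preceq t^{-a-1/2}.
\]
The first bound in Lemma \ref{L7.2} yields
\[
m\preceq t^{-d/2}\int_{|\xi|\le2t^\gamma}\phi(\xi)\di\xi+t^{-\gamma\beta}\preceq t^{-\min\{\beta,d\}/2}.
\]
On $\cC_+$ we have $\varphi\gtrsim t^{-\gamma\beta}$. By the choice of $\vartheta$, it follows that $\varphi\ge4t^{-\vartheta}m$ on $\cC_+$, for all $\mathbf p\in\cZ_t$. Applying Lemma \ref{L2.1}(3) to $v_t^*$ gives
\[
\max_{\cZ_t}u-\min_{\cZ_t}u\le(1-t^{-\vartheta})(\bar c-c)+2f,\qquad\min_{\cZ_t}u\ge c-f .
\]
Therefore
\begin{equation}\label{G-10}
\frac{\mathrm d}{\mathrm dt}(\bar c-c)\le-\kappa t^{-\vartheta}(\bar c-c)+2\kappa f,\qquad\dot c\ge-\kappa f ,
\end{equation}
and the same inequalities hold at all earlier times after $T$.

Since $\vartheta<\frac12$, we have $f\le\frac18t^{-\vartheta-a-\varepsilon}$ for small $\varepsilon$ and large $T$. So $\frac12t^{-a-\varepsilon}$ is a supersolution of the first inequality in \eqref{G-10}. Since $a>\frac12$, the bound on $f$ is integrable over $[T,\infty)$, and its integral tends to zero as $T\to\infty$. Hence
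\begin{equation}\label{G-11}
\bar c-c\le\tfrac12t^{-a-\varepsilon},\qquad c\ge\tfrac34 .
\end{equation}

\noindent$\bullet$ \textbf{Step E} (Conclusion). The third inequality in \eqref{H} was used only at times in $(T,t)$, and the first two are trivial at time $T$. So \eqref{G-9} and \eqref{G-11} hold at $t=T$ without any assumption. These estimates improve \eqref{H} strictly, and all quantities in \eqref{H} are continuous in time. Hence \eqref{H} holds for all $t\ge T$.

By \eqref{G-10}, the function $c(t)+\kappa\int_T^tf$ is nondecreasing and bounded. So $c(t)$ converges to some $c_\infty\in[\frac12,1]$. Finally, $\PP(\cC_\pm)\to\frac12$ by \eqref{G-5}, and \eqref{G-6} gives the asserted limit law. \qed

\section{Conclusion}\label{sec:8}

Positional noise of any intensity doubles the critical exponent for unconditional flocking in the KMT model, in every dimension $d\ge2$. Below the new threshold, all solutions with finite moments of order $2q$ align at a universal exponential rate. Just above it, two flocks can coexist forever.

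Some cases are not settled here. The commutator and Nash inequalities use $\beta<d$. This excludes the endpoint $\beta=d=2$, and also the case $d=1$, where the two-group heuristic suggests the exponent $3/2$. We expect non-flocking solutions for $\beta\ge d+1$ as well, but our construction needs fast alignment inside each flock and does not reach that range.

Our results do not cover additive noise in the velocity equation. There the averaged noise creates a pressure term, the remainder loses its maximum principle, and Proposition \ref{P5.1} does not carry over. Whether the exponent $2$ also governs that model is an open question.

\end{document}
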